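\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\game}{\mathcal G}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dist}{dist}

\title[Defective and unfriendly partitions]
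{Defective and unfriendly partitions of Borel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15; Secondary 05C15, 03E60, 28A05}
\keywords{Unfriendly partition, defective colouring, Borel graph,
  Borel determinacy, measurable colouring}

\begin{document}

\begin{abstract}
We determine the optimal constant in the Borel version of Lov\'asz's
partition theorem. Every Borel graph of bounded degree has a Borel
$k$-colouring in which each vertex shares its colour with at most a $2/k$
fraction of its neighbours. This is twice the classical constant, and it
is optimal for every $k\ge2$, even for regular forests. In particular,
Borel graphs of bounded degree have Borel unfriendly partitions into four
parts, but not always into three, so the Borel analogue of the
Shelah--Milner theorem fails. Without a degree bound, no finite number of
parts suffices. By contrast, three parts suffice for a locally finite
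graph modulo a meager set, or modulo a null set for an invariant
probability. In the latter setting two parts do not suffice, so finite
average degree cannot be dropped from a theorem of Conley and Tamuz.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally finite graph and $c\colon V(G)\to[k]$ a colouring,
where $[k]=\{1,\dots,k\}$. The \emph{defect} of $c$ at a vertex $v$ is
\[
 s_c(v)=|\{w\in N(v):c(w)=c(v)\}|.
\]
We say that $c$ has \emph{relative defect at most $\theta$} if
\begin{equation}\label{eq:defect}
 s_c(v)\le\theta\deg(v)\qquad(v\in V(G)),
\end{equation}
and that $c$ is \emph{unfriendly} if this holds with $\theta=1/2$.

The basic existence theorem is due to Lov\'asz \cite{Lo66}. Minimizing the
number of monochromatic edges, and then using compactness, gives every
locally finite graph a $k$-colouring of relative defect at most $1/k$.
Shelah and Milner \cite{SM90} proved that every graph, whatever its
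degrees, has an unfriendly $3$-colouring. Thomas asked whether every
locally finite Borel graph has a Borel unfriendly $2$-colouring; see
\cite{CT21}. Pelayo-G\'omez \cite{PG26a} found a counterexample with
unbounded degrees and left the case of bounded degree open; see also
\cite[Problem~9.7]{GV25}. Thomas's question is the first case of a general
problem: what relative defect can a Borel $k$-colouring guarantee? We solve
this problem for every $k$.

\begin{maintheorem}\label{thm:main}
Let $k\ge2$ and $\theta\ge0$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Every Borel graph of bounded degree has a Borel $k$-colouring of
  relative defect at most $\theta$.
\item Every regular Borel forest of finite degree has such a colouring.
\item $\theta\ge2/k$.
\end{enumerate}
\end{maintheorem}

The earlier bounds left a quadratic gap. Marks's theorem on free products
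\cite{Ma16} gives a lower bound of $1/k$ for forests, which is no more than
complete graphs give. The two-pass greedy algorithm of Barenboim and Elkin
\cite{BE09}, recently revisited by Fuchs and Kuhn \cite{FK26}, can be run
along a finite Borel proper colouring and gives an upper bound of
$1/\lfloor\sqrt k\rfloor$. A related algorithm achieves $2/3$ with three
colours on regular graphs \cite{BHL19}. Thus the sufficiency of $2/k$ was
essentially known for $k\le4$. Theorem~\ref{thm:main} extends it to all $k$
and supplies the matching obstruction.

Lov\'asz's theorem also allows a different bound for each colour. Call $c$
a \emph{$(d_1,\dots,d_k)$-colouring} if $s_c(v)\le d_{c(v)}$ for all $v$.
Graphs of maximum degree $\Delta$ have such colourings whenever
$\Delta<\sum_i(d_i+1)$. In the Borel setting, the sum must be halved.

\begin{maintheorem}\label{thm:lovasz}
Let $k\ge2$ and $d_1,\dots,d_k\in\N$, and put
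\[
 m=\max\Bigl\{\Bigl\lceil\tfrac12\sum_{i}(d_i+1)\Bigr\rceil,\
              \max_i\,(d_i+1)\Bigr\}.
\]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\Delta<m$, every Borel graph of maximum degree at most $\Delta$
  has a Borel $(d_1,\dots,d_k)$-colouring.
\item If $\Delta\ge m+2k$, there is a $\Delta$-regular Borel forest with no
  Borel $(d_1,\dots,d_k)$-colouring.
\end{enumerate}
\end{maintheorem}

When all the $d_i$ are equal, this places the least defect that can be
guaranteed in maximum degree $\Delta$ in the interval
$(2\Delta/k-5,\,2\Delta/k]$. For unfriendly colourings we obtain the exact
number of colours.

\begin{maincorollary}\label{cor:four}
Every Borel graph of bounded degree has a Borel unfriendly $4$-colouring.
There is a $27$-regular Borel forest with no Borel unfriendly
$3$-colouring.
\end{maincorollary}

In particular, the bounded-degree form of Thomas's question has a negative
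answer, and a third colour does not repair it. Through Bernshteyn's
transfer theorem \cite{Be23}, our obstruction also determines which
defects fast distributed algorithms can achieve with three colours, up to
an additive constant (Corollary~\ref{cor:local}).

Our last theorem treats unbounded degrees. It shows that the degree bound
in Theorem~\ref{thm:main} is needed, and that the factor two essentially
disappears in the standard settings of category and measure.

\begin{maintheorem}\label{thm:unbounded}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is a locally finite Borel graph on which no Borel colouring
  with finitely many colours has relative defect at most $\theta$ for any
  $\theta<1$.
\item Let $G$ be a locally finite Borel graph on a Polish space and
  $k\ge3$. Then $G$ has a Borel $k$-colouring of relative defect at most
  $1/(k-1)$ on an invariant comeager Borel set. It also has one on an
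  invariant $\mu$-conull Borel set, whenever $\mu$ is a Borel probability
  measure such that $\mu$ is invariant or $G$ is $\mu$-hyperfinite.
\item There is a locally finite Borel graph with an invariant Borel
  probability measure for which no measurable $2$-colouring is unfriendly
  almost everywhere.
\end{enumerate}
\end{maintheorem}

Conley and Tamuz \cite[Theorem~1]{CT21} proved that two colours suffice
almost everywhere for an invariant probability of finite average degree.
Whether that hypothesis is necessary is asked in
\cite[Section~6.1]{PG26a}. Parts (ii) and (iii) show that it is, and that
without it exactly three colours are required. Together with the category
obstruction of \cite{PG26a}, part (ii) also shows that three is the exact
number for Baire measurable unfriendly colourings.

The main work lies in Theorem~\ref{thm:lovasz}(ii). We split the directions
at a vertex of the regular tree into blocks, and assign a pair of colours
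to each block. We then construct a vertex which agrees with almost all its
neighbours in every block whose pair contains its colour. If the pairs are
spread evenly, each colour lies in a $2/k$ fraction of them. The neighbours
are built by winning strategies in games like those of Marks \cite{Ma16}.
The new step is to show that the required games can be won after two
directions in each block have been given up. Otherwise, the opposing
strategies can be stacked in an infinite sequence, and we reach a parity
contradiction modelled on the Martin--Monk proof that the Wadge order is
well founded \cite[Theorem~21.15]{Ke95}. The positive half adapts a
recolouring argument of Chen \cite{Ch26}.

Sections~\ref{sec:forest} and~\ref{sec:games} contain the obstruction.
Section~\ref{sec:positive} proves the positive theorem and completes the
proofs of the first three results. Section~\ref{sec:unbounded} proves
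Theorem~\ref{thm:unbounded}, and Section~\ref{sec:scope} gives the
distributed consequence and lists what remains open.

\subsection*{Conventions}

Graphs are simple and undirected, and $0\in\N$. A set is \emph{invariant}
if it is a union of components. A measure is \emph{invariant} if it is
preserved by all Borel partial bijections that move points within
components. A Borel graph is \emph{$\mu$-hyperfinite} if, on an invariant
conull Borel set, its connectedness relation is an increasing union of
finite Borel equivalence relations. We use two facts from \cite{KST99}: a
Borel graph of maximum degree $\Delta$ has a Borel proper
$(\Delta+1)$-colouring, and it has a Borel maximal independent set.

\section{The forest and its periodic points}\label{sec:forest}

Fix $\Delta\ge2$ and let
\[
 \Gamma=\langle\sigma_1,\dots,\sigma_\Delta\mid
        \sigma_1^2=\dots=\sigma_\Delta^2=e\rangle .
\]
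Write $\Gamma_n$ and $\Gamma_{\le n}$ for the sets of reduced words of
length exactly $n$ and at most $n$. Let $C_j$ be the set of reduced words
beginning with $\sigma_j$. Then
\begin{equation}\label{eq:shift}
 \sigma_j(\Gamma_n\setminus C_j)=\Gamma_{n+1}\cap C_j\qquad(n\in\N).
\end{equation}
The group acts on $\Omega=\N^\Gamma$ by $(\sigma_jx)(g)=x(\sigma_jg)$. We
regard $x$ as a labelling of the $\Delta$-regular tree rooted at $e$, and
$\sigma_jx$ as the same labelling seen from the $j$th neighbour of the
root.

Let $X\subseteq\Omega$ be the invariant Borel set of points with trivial
stabilizer. Joining each $x\in X$ to $\sigma_1x,\dots,\sigma_\Delta x$
gives a $\Delta$-regular Borel forest $T_\Delta$. This forest, which is the
one studied in \cite{Ma16}, will be our counterexample.

A play of one of our games may produce a point outside $X$. As in
\cite[Section~2]{Ma16}, we prepare for this by choosing a direction at
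each such point.

\begin{lemma}\label{lem:direction}
There is a Borel map $b\colon\Omega\setminus X\to[\Delta]$ such that the
map $f(x)=\sigma_{b(x)}x$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every $x\notin X$, the set $\{f^n(x):n\in\N\}$ is finite.
\item If $f(x)\ne x$, then $b(f(x))\ne b(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{cycle} of length $\ell\ge1$ consists of distinct points
$x_0,\dots,x_{\ell-1}$ and indices $j_0,\dots,j_{\ell-1}$ such that
$x_{i+1}=\sigma_{j_i}x_i$, and such that $j_{i+1}\ne j_i$ when $\ell\ge2$.
Subscripts are read modulo $\ell$.

Every orbit outside $X$ contains a cycle. Indeed, a nontrivial reduced word
fixing a point gives a closed walk, and we take a shortest closed subwalk.
Its points are distinct. If $\ell\ge2$ and $j_{\ell-1}=j_0$, then
$x_{\ell-1}=x_1$, so $\ell=2$ and the word was not reduced.

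For each $\ell$, the intersection graph on cycles of length $\ell$ is Borel
and has bounded degree. Treating the lengths in increasing order, we can
therefore choose a maximal family of pairwise disjoint cycles which is
Borel. Every orbit outside $X$ contains a chosen cycle. On a chosen cycle
put $b(x_i)=j_i$. At any other point $x\notin X$, let $b(x)$ be the least
$j$ such that $\sigma_jx$ is closer than $x$ to the union of the chosen
cycles.

Every $f$-orbit enters a chosen cycle and stays there, which gives (i). On
the chosen cycles, (ii) holds by definition. Elsewhere, $b(f(x))=b(x)$
would give $f^2(x)=x$. This is impossible, since $f$ decreases the distance
to the chosen cycles at $x$ and never increases it.
\end{proof}

\begin{definition}
A \emph{rule for $j\in[\Delta]$} is a sequence of maps
$\rho_n\colon\N^{\Gamma_{\le n}}\to\N^{\Gamma_{n+1}\cap C_j}$, $n\in\N$. A
point $x\in\Omega$ \emph{follows} the rule if
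\[
 x\res(\Gamma_{n+1}\cap C_j)=\rho_n(x\res\Gamma_{\le n})\qquad(n\in\N).
\]
The \emph{increasing rule} for $j$ prescribes $x(g)=x(e)+n$ for
$g\in\Gamma_n\cap C_j$.
\end{definition}

Given a root label and one rule for each index, recursion on $n$ produces a
unique point with that root label which follows all the rules.

\begin{lemma}\label{lem:increasing}
If $x\notin X$ follows the increasing rule for $j$, then $b(x)\ne j$.
\end{lemma}

\begin{proof}
Suppose $b(x)=j$. The root label of $f^n(x)$ is $x(g_n)$, where
\[
 g_0=e,\qquad g_{n+1}=g_n\sigma_{b(f^n(x))}.
\]
We claim that $g_n\in\Gamma_n\cap C_j$ for all $n\ge1$. This holds for
$n=1$. If it holds up to $n$, then $f^{n-1}(x)$ and $f^n(x)$ have root
labels $x(e)+n-1$ and $x(e)+n$, so they are distinct.
Lemma~\ref{lem:direction}(ii) then shows that no cancellation occurs in
$g_{n+1}$. The claim makes the root labels along the $f$-orbit of $x$
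unbounded, contrary to Lemma~\ref{lem:direction}(i).
\end{proof}

\section{Games forcing agreement with neighbours}\label{sec:games}

The following theorem is the source of all our bounded-degree obstructions.

\begin{theorem}[Agreement]\label{thm:agreement}
Let $J_1,\dots,J_\ell$ be disjoint subsets of $[\Delta]$, each with at
least three elements, and let $P_1,\dots,P_\ell$ be two-element subsets of
$[k]$. For every Borel map $c\colon X\to[k]$ there is a point $z\in X$ such
that, for each $r\le\ell$,
\[
 c(z)\in P_r\quad\Longrightarrow\quad
 |\{j\in J_r:c(\sigma_jz)=c(z)\}|\ge|J_r|-2 .
\]
\end{theorem}

We first work with a single block. In the next two subsections, fix a Borel
map $c\colon X\to[k]$, a set $J\subseteq[\Delta]$ with at least three
elements, a two-element set $P\subseteq[k]$, and a surjection
$\pi\colon\N\to\N$. Call $\pi(x(e))$ the \emph{mark} of $x\in\Omega$.

\subsection{Schemes and their games}

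\begin{definition}
A \emph{scheme} $S$ consists of a natural number, called its mark, two
distinct indices in $J$, called its \emph{slots}, and a rule for each slot.
A point \emph{obeys} $S$ if it has the same mark as $S$ and follows both
rules. The scheme is \emph{safe} if $b(x)$ is not a slot of $S$ for any
$x\notin X$ that obeys $S$.
\end{definition}

Let $S$ be a scheme and let $j\in J$ be an index which is not a slot. In
the game $\game(S,j)$, two players build points $x,y\in\Omega$. Round
$n=0,1,2,\dots$ has two moves.
\begin{itemize}[leftmargin=*]
\item Player I chooses $x$ on $\Gamma_n$ and $y$ on $\Gamma_{n+1}\cap C_j$.
\item Player II then chooses $y$ on $\Gamma_n\setminus C_j$.
\end{itemize}
Player I is only allowed moves that make $x$ obey $S$. Thus he starts with
a root label of the correct mark, and afterwards uses the labels prescribed
by the two rules. Player I wins exactly when one of the following holds:
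\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=*]
\item $x,y\in X$, $c(x)\in P$, and $c(y)\ne c(x)$;
\item $x\notin X$, $b(x)=j$, and $y=\sigma_jx$.
\end{enumerate}
Each move comes from a countable set and the payoff is Borel. The game is
therefore determined, by Martin's theorem \cite[Theorem~20.5]{Ke95}.

The order of play lets us turn a strategy for either player into a rule.

\begin{lemma}\label{lem:strategies}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If Player \textup{I} wins $\game(S,j)$, there are a rule $\rho$ for
  $j$ and a map $\varphi\colon\Omega\to\Omega$ such that:
  \begin{itemize}[leftmargin=*]
  \item $\varphi(y)$ obeys $S$ for every $y\in\Omega$;
  \item $\varphi(y)(e)$ is constant, and $\varphi(y)\res\Gamma_{\le n+1}$
    depends only on $y\res\Gamma_{\le n}$;
  \item if $y$ follows $\rho$, then $(\varphi(y),y)$ satisfies
    \textup{(W1)} or \textup{(W2)}.
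  \end{itemize}
\item If Player \textup{II} wins $\game(S,j)$, there is a rule for $j$ with
  the following property. Whenever $z$ obeys $S$ and follows this rule, the
  pair $(z,\sigma_jz)$ satisfies neither \textup{(W1)} nor \textup{(W2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $y\in\Omega$, let II play $y\res(\Gamma\setminus C_j)$ against
the winning strategy of I. Let $\varphi(y)$ be the point $x$ produced by
the strategy, and let $\rho$ prescribe the labels it produces on $C_j$. The
move of I in round $n$ depends only on the labels of $y$ at words of length
less than $n$. Hence $\rho$ is a rule and $\varphi$ has the stated
dependence. If $y$ follows $\rho$, the outcome of this play is
$(\varphi(y),y)$.

(b) Consider a play whose outcome is to be $(z,\sigma_jz)$. By
\eqref{eq:shift}, the moves of I in rounds $0,\dots,n$ are determined by
$z\res\Gamma_{\le n}$, and the move of II in round $n$ is the same data as
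$z\res(\Gamma_{n+1}\cap C_j)$. Let the rule prescribe the response of the
winning strategy, and define it arbitrarily on inputs that do not give a
legal position. If $z$ obeys $S$ and follows the rule, then
$(z,\sigma_jz)$ is the outcome of a play according to that strategy.
\end{proof}

\subsection{The parity obstruction}

\begin{proposition}\label{prop:scheme}
There is a safe scheme $S$ such that Player \textup{II} wins $\game(S,j)$
for every $j\in J$ which is not a slot of $S$.
\end{proposition}

\begin{proof}
Suppose not. By determinacy, every safe scheme then has an index, not a
slot, for which Player I wins. We construct safe schemes $S_0,S_1,\dots$,
where $S_n$ has mark $n$. Once $S_n$ is defined, we choose such an index
$j_n$ for it and let $\rho^n,\varphi_n$ be given by
Lemma~\ref{lem:strategies}(a).

The scheme $S_0$ has any two slots, both with the increasing rule. The
scheme $S_1$ has the slot $j_0$ with the rule $\rho^0$, and any second slot
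with the increasing rule. The scheme $S_{n+2}$ has the slots $j_n$ and
$j_{n+1}$, with the rules $\rho^n$ and $\rho^{n+1}$. These two indices are
distinct, because $j_n$ is a slot of $S_{n+1}$ and $j_{n+1}$ is not. By
construction,
\begin{equation}\label{eq:beats}
 y\text{ obeys }S_{n+1}\text{ or }S_{n+2}
 \quad\Longrightarrow\quad
 \text{Player I wins the outcome }(\varphi_n(y),y)\text{ of }
 \game(S_n,j_n).
\end{equation}

For the recursion to continue, each new scheme must be safe.
Lemma~\ref{lem:increasing} deals with the slots that carry the increasing
rule. For the others, suppose $y\notin X$ obeys $S_{n+1}$ or $S_{n+2}$, and
put $x=\varphi_n(y)$. Condition (W1) fails, so (W2) holds. Thus $b(x)=j_n$
and $y=f(x)$. The points $x$ and $y$ have different marks, so
Lemma~\ref{lem:direction}(ii) gives $b(y)\ne j_n$, as required.

For $\alpha\in2^\N$, let $0=n_0<n_1<\cdots$ enumerate the set
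\[
 \{2t:t\in\N\}\cup\{2t+1:\alpha(t)=1\}.
\]
There is a unique sequence $(x_i)$ in $\Omega$ with
\begin{equation}\label{eq:chain}
 x_i=\varphi_{n_i}(x_{i+1})\qquad(i\in\N).
\end{equation}
Indeed, \eqref{eq:chain} determines all the root labels $x_i(e)$, and it
determines $x_i\res\Gamma_{\le t+1}$ from $x_{i+1}\res\Gamma_{\le t}$. This
recursion also shows that $x_i\res\Gamma_{\le t}$ depends only on
$n_i,\dots,n_{i+t}$. In particular, $x_0$ is a continuous function of
$\alpha$.

Each $x_i$ obeys $S_{n_i}$, and $n_{i+1}-n_i\in\{1,2\}$. By
\eqref{eq:beats}, every pair $(x_i,x_{i+1})$ therefore satisfies (W1) or
(W2). If some $x_i$ were outside $X$, then (W2) would give
$x_{i+1}=f(x_i)\notin X$, and inductively $x_{i+t}=f^t(x_i)$ for all $t$.
These points have distinct marks, contrary to
Lemma~\ref{lem:direction}(i). Hence (W1) holds for every $i$. The colours
$c(x_0),c(x_1),\dots$ all lie in the two-element set $P$, and they
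alternate.

Define the Borel map $F\colon2^\N\to P$ by $F(\alpha)=c(x_0)$. Changing the
single coordinate $\alpha(t)$ does not affect the enumerated set from
$2t+2$ onwards, so it does not affect the point of the sequence
\eqref{eq:chain} whose mark is $2t+2$. It does change the position of that
point in the sequence by one. Since the colours alternate, it changes
$F(\alpha)$.

On the other hand, $F$ is constant on a comeager subset of some basic open
set. Flipping a coordinate which that open set does not constrain is a
homeomorphism of the open set, so it preserves $F$ at some point. This is a
contradiction.
\end{proof}

\subsection{Combining the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:agreement}]
Choose a bijection $(\pi_1,\dots,\pi_\ell)\colon\N\to\N^\ell$. For each
$r$, apply Proposition~\ref{prop:scheme} to $J_r$, $P_r$ and $\pi_r$, and
let $S^r$ be the resulting scheme. Choose a root label whose image under
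$\pi_r$ is the mark of $S^r$ for every $r$. Assign a rule to each
$j\in[\Delta]$ as follows.
\begin{itemize}[leftmargin=*]
\item If $j$ is a slot of $S^r$, use its rule in $S^r$.
\item If $j\in J_r$ is not a slot, use the rule which
  Lemma~\ref{lem:strategies}(b) gives for $\game(S^r,j)$.
\item If $j$ lies in no block, use the increasing rule.
\end{itemize}
Let $z\in\Omega$ be the point determined by this root label and these
rules. It obeys all the schemes $S^r$.

Suppose $z\notin X$, and put $j=b(z)$. Safety and
Lemma~\ref{lem:increasing} exclude the first and third cases above. In the
second case $(z,\sigma_jz)$ satisfies (W2), which
Lemma~\ref{lem:strategies}(b) forbids. Hence $z\in X$, and so all its
neighbours lie in $X$.

Finally, suppose $c(z)\in P_r$, and let $j\in J_r$ be any index other than
the two slots. Since $(z,\sigma_jz)$ does not satisfy (W1), we have
$c(\sigma_jz)=c(z)$.
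\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lovasz}\textup{(ii)}]
We have $d_i+1\le m$ for all $i$, and $\sum_i(d_i+1)\le2m\le km$. Hence
there are integers $a_i$ with
\[
 d_i+1\le a_i\le m,\qquad \sum_ia_i=2m .
\]
Cut $[2m]$ into consecutive intervals $I_1,\dots,I_k$ of lengths
$a_1,\dots,a_k$. For $t\in[m]$, the numbers $t$ and $t+m$ lie in different
intervals. Let $P(t)\subseteq[k]$ be the pair of indices of those
intervals. Each colour $i$ belongs to $P(t)$ for exactly $a_i$ values
of~$t$.

As $t$ increases, each of the $k-1$ boundaries between intervals accounts
for at most one change of $P(t)$. Thus $P(t)$ takes $\ell\le k$ values
$P_1,\dots,P_\ell$, say with multiplicities $t_1,\dots,t_\ell$. Since
\[
 \sum_r(t_r+2)\le m+2k\le\Delta,
\]
we can choose disjoint sets $J_r\subseteq[\Delta]$ with $|J_r|=t_r+2$. For
any Borel $k$-colouring $c$ of $T_\Delta$, Theorem~\ref{thm:agreement} now
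gives a vertex $z$ with
\[
 s_c(z)\ge\sum_{r\,:\,c(z)\in P_r}t_r=a_{c(z)}>d_{c(z)} .\qedhere
\]
\end{proof}

\section{A positive theorem in bounded degree}\label{sec:positive}

Both positive statements in bounded degree follow from one weighted
theorem.

\begin{theorem}\label{thm:weighted}
Let $\alpha_1,\dots,\alpha_k$ be positive reals with sum $1$. Every Borel
graph of bounded degree has a Borel $k$-colouring $c$ such that
\[
 s_c(v)\le2\alpha_{c(v)}\deg(v)\qquad\text{for every vertex }v .
\]
\end{theorem}

Chen \cite{Ch26} proved that a graph generated by $n$ bounded-to-one Borel
functions has a Borel proper $(2n+1)$-colouring, by derandomizing the
recolouring processes of \cite{PG26b,BHSW26}. We borrow two devices from
his proof. Each vertex chooses its new colours so as to control a sum of
squares, as in Blackwell's approachability theorem \cite{Bl56}, and the
analysis looks at a vertex that has acted most often. We apply them to the
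defect, normalized by the weights $\alpha_i$.

\begin{proof}
Let $\Delta$ bound the degrees and put $a=\min_i\alpha_i$. For a colouring
$c$, the \emph{load} of $v$ is
\[
 L(v)=s_c(v)/\alpha_{c(v)}\in[0,\Delta/a].
\]
Call $v$ \emph{bad} if $L(v)>2\deg(v)$. Only finitely many loads and
degrees are possible, so there is a constant $\gamma>0$ such that every bad
vertex has $L(v)\ge2\deg(v)+\gamma$.

Start with a constant colouring, and give each vertex $u$ a vector
$R_u\in\R^{N(u)}$, initially zero. Fix a partition of the vertices into
$\Delta+1$ independent Borel sets, and visit these sets cyclically, one at
each stage. Every bad vertex $u$ of the visited set \emph{acts}, as
follows. Using the current colouring $c$, define vectors
$e_1,\dots,e_k\in\R^{N(u)}$ by
\[
 e_i(w)=\frac{\ind[c(w)=i]}{\alpha_i}-1 .
\]
Since $\sum_i\alpha_ie_i=0$, some $i$ satisfies
$\langle R_u,e_i\rangle\le0$. The vertex $u$ takes the least such $i$ as
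its colour and replaces $R_u$ by $R_u+e_i$. It may happen that $i$ is its
old colour; this still counts as an action. All these operations are Borel.

An action increases $\|R_u\|_2^2$ by at most $\|e_i\|_2^2\le\Delta/a^2$.
Stop the process after finitely many stages, let $n(u)$ be the number of
actions of $u$ so far, and let $M=\max_un(u)$. This maximum exists because
$n(u)$ is at most the number of stages. Then
\begin{equation}\label{eq:regret}
 |R_u(w)|\le\varepsilon:=\frac{\sqrt{\Delta M}}{a}
 \qquad\text{for all adjacent }u,w .
\end{equation}

Choose $v$ with $n(v)=M$ and write $d=\deg(v)$. We add up all the changes
in $L(v)$, noting that $v$ never acts at the same stage as a neighbour.
Just before an action of $v$, its load is at least $2d+\gamma$. Just after
it, its load is $\sum_{w\in N(v)}(e_i(w)+1)$, where $i$ is the colour
chosen. By \eqref{eq:regret}, the total change in $L(v)$ caused by the
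actions of $v$ is at most
\[
 \sum_{w\in N(v)}R_v(w)+dM-(2d+\gamma)M\le d\varepsilon-(d+\gamma)M .
\]
When a neighbour $u$ acts and chooses $i$, the load of $v$ increases by at
most $\ind[c(v)=i]/\alpha_i$. This is one more than the amount added to
$R_u(v)$. The total change caused by the neighbours is therefore at most
\[
 \sum_{u\in N(v)}\bigl(R_u(v)+n(u)\bigr)\le d\varepsilon+dM .
\]
The overall change in $L(v)$ is at least $-\Delta/a$, so
\[
 \gamma M\le\frac{\Delta}{a}+2d\varepsilon
         \le\frac{\Delta+2\Delta\sqrt{\Delta M}}{a}.
\]
This bounds $M$ independently of the number of stages.

Every vertex thus acts only finitely often, and the colourings converge
pointwise to a Borel colouring. A vertex which is bad in the limit would be
bad at all late stages, and so would act infinitely often. Hence no vertex
is bad in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lovasz}\textup{(i)}]
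If $\Delta\le d_i$ for some $i$, use the constant colouring $i$. Otherwise
$\Delta<m$ implies $2\Delta<A$, where $A=\sum_i(d_i+1)$.
Theorem~\ref{thm:weighted} with $\alpha_i=(d_i+1)/A$ then gives
$s_c(v)<d_{c(v)}+1$ at every vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:weighted} with $\alpha_i=1/k$ shows that (iii) implies
(i), and (i) clearly implies (ii). Suppose $\theta<2/k$, and put
$d_i=\lfloor\theta\Delta\rfloor$ for all $i$. The number $m$ in
Theorem~\ref{thm:lovasz} is then at most $k\theta\Delta/2+k$. As
$k\theta/2<1$, we have $m+2k\le\Delta$ for large $\Delta$, and (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
The first assertion is Theorem~\ref{thm:main} with $k=4$. An unfriendly
$3$-colouring of a $27$-regular graph is a $(13,13,13)$-colouring. For
these parameters $m=21$ and $m+2k=27$, so Theorem~\ref{thm:lovasz}(ii)
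applies.
\end{proof}

\section{Unbounded degrees, category and measure}\label{sec:unbounded}

\subsection{No finite number of colours suffices}

The example is a thickened version of the shift graph of \cite{KST99}.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}\textup{(i)}]
The vertices are the infinite subsets of $\N$. If $\min x=n$, join $x$ to
the $4^n$ sets obtained by deleting its first $j$ elements, for
$1\le j\le4^n$. Every other neighbour of $x$ has the form $F\cup x$ with
$F\subseteq\{0,\dots,n-1\}$. The graph is therefore Borel, and
$\deg(x)\le4^n+2^n$.

Let $c$ be a Borel colouring with finitely many colours. By the
Galvin--Prikry theorem \cite[Theorem~19.11]{Ke95}, there is an infinite set
all of whose infinite subsets have the same colour. If $x$ is one of these
subsets and $\min x=n$, then
\[
 \frac{s_c(x)}{\deg(x)}\ge\frac{4^n}{4^n+2^n}.
\]
The right side tends to $1$, and $n$ can be taken arbitrarily large.
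\end{proof}

\subsection{One spare colour}

Fix a locally finite Borel graph $G$ on a Polish space $V$ and an integer
$k\ge3$. Put $t(v)=\deg(v)/(k-1)$. A set $K\subseteq W\subseteq V$ is
\emph{stable in $W$} if
\[
 |N(v)\cap K|\le t(v)\quad(v\in K),\qquad
 |N(v)\cap K|\ge t(v)\quad(v\in W\setminus K).
\]

\begin{lemma}\label{lem:stable}
Let $W\subseteq V$ be Borel.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If the components of $G\res W$ are finite, some Borel set is stable
  in $W$.
\item If $\mu$ is an invariant probability and $\deg_G$ is bounded on each
  component of $G\res W$, the same holds after an invariant null Borel set
  is discarded.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In each component choose a subset $K$ minimizing
\[
 \sum_{v\in K}\bigl(\tfrac12|N(v)\cap K|-t(v)\bigr),
\]
breaking ties with a Borel linear order on finite sets. Adding or removing
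one vertex does not decrease this sum, which says exactly that $K$ is
stable.

(b) This is the local search of Conley and Tamuz \cite{CT21}. Grouping the
components of $G\res W$ by the maximum of $\deg_G$ on them, we may assume
that $\deg_G$ is bounded on $W$. Start with $K=\emptyset$ and visit
cyclically the classes of a finite Borel proper colouring of $G\res W$. At
each stage, switch the membership in $K$ of all vertices of the visited
class at which stability fails. The quantity
\[
 \int_K\bigl(\tfrac12|N(v)\cap K|-t(v)\bigr)\,d\mu(v)
\]
is bounded. By invariance, switching a set $Z$ in this way decreases it by
\[
 \int_Z\bigl||N(v)\cap K|-t(v)\bigr|\,d\mu(v)\ge\frac{\mu(Z)}{k-1}.
\]
By Borel--Cantelli, almost every vertex switches finitely often. Discard
the components of $G$ which contain an exception; they form a null Borel
set. On the rest, the limit is stable.
\end{proof}

Call a Borel set $W$ \emph{tame} if it satisfies the hypothesis of (a) or,
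when we work with an invariant probability, that of (b). Borel subsets of
tame sets are tame.

\begin{lemma}\label{lem:separate}
In each setting of Theorem~\ref{thm:unbounded}\textup{(ii)}, after
restricting to an invariant comeager or conull Borel set, there is a Borel
set $U$ such that $V\setminus U$ and $\{v:\dist(v,U)\le2k\}$ are tame.
\end{lemma}

\begin{proof}
Put $r=4k+1$. The \emph{$r$-components} of a set are its components when
points at distance at most $r$ are joined. Each component of
$\{v:\dist(v,U)\le2k\}$ lies within distance $2k$ of a single $r$-component
of $U$.

For category we use \cite[Theorem~4.8]{CJMST23}. It provides an invariant
comeager Borel set on which, for every $r$, there is a Borel partition into
two sets with finite $r$-components. Take $U$ to be one of them.

For measure, we define increasing Borel sets $W_n$ with union $V$. If $\mu$
is invariant, let $W_n=\{v:\deg(v)\le n\}$. If $G$ is $\mu$-hyperfinite,
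restrict to an invariant conull set on which this is witnessed by finite
relations $E_n$, and let $W_n=\{v:N(v)\subseteq[v]_{E_n}\}$. In the second
case, a connected subset of $W_n$ lies in one $E_n$-class. In both cases, a
Borel set is therefore tame if each of its components lies in some $W_n$.

Balls are finite, so after passing to a subsequence we may assume that the
ball of radius $n$ about $v$ lies in $W_n$ for all $v$ outside a set of
measure $2^{-n}$. Put
\[
 \lambda(w)=\min\{n:w\in W_n\},\qquad
 h(v)=\sup_w\bigl(\lambda(w)-\dist(v,w)\bigr),
\]
where $w$ ranges over the component of $v$. By Borel--Cantelli, $h$ is
finite almost everywhere. It is $1$-Lipschitz, so the set where it is
finite is invariant; restrict to this set. Note that $v\in W_{h(v)}$.

Let $U$ consist of the vertices with $\lfloor h(v)/r\rfloor$ even. Then
$\lfloor h/r\rfloor$ is constant on each $r$-component of $U$ and of
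$V\setminus U$. Hence $h$ is bounded on each component of the two sets in
the statement, and they are tame.
\end{proof}

We now choose the colour classes one at a time, separately on the two sides
of a boundary, and use one spare colour to keep the sides apart. Similar
uses of a spare colour appear in Conley--Miller \cite{CM16} and
Bowen--Weilacher \cite{BW23}.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}\textup{(ii)}]
Take $U$ from Lemma~\ref{lem:separate}, and put
$A_i=\{v:\dist(v,U)\le2i\}$ for $1\le i\le k-2$. Both $A_i$ and its
complement are tame. Start with $V_1=V$. Given $V_i$, use
Lemma~\ref{lem:stable} to choose Borel sets $K_i$ stable in $V_i\cap A_i$
and $K_i'$ stable in $V_i\setminus A_i$, and put
$V_{i+1}=V_i\setminus(K_i\cup K_i')$. For an invariant probability, this
discards finitely many further invariant null sets.

Give colour $k$ to the vertices of $K_i$ at distance exactly $2i$ from $U$.
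Give colour $i$ to the other vertices of $K_i\cup K_i'$, and colour $k-1$
to $V_{k-1}$.

A vertex of $K_i$ with colour $i$ has no neighbour in $K_i'$. Vertices of
colour $k$ coming from different sets $K_i$ are not adjacent. Thus each
monochromatic edge outside $V_{k-1}$ lies inside one of the stable sets,
and $s_c(v)\le t(v)$ for $v\notin V_{k-1}$. A vertex $v\in V_{k-1}$ has at
least $t(v)$ neighbours in each of the $k-2$ disjoint sets $K_i\cup K_i'$.
Its defect is therefore at most $\deg(v)-(k-2)t(v)=t(v)$.
\end{proof}

\subsection{An invariant probability requiring three colours}

We use the construction of \cite[Sections~2--3]{PG26a} with different fibre
sizes. The sizes there grow like $3^n$, which makes the invariant measure
infinite. Fibonacci growth is enough for rigidity, and it is slow enough to
make that measure finite.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}\textup{(iii)}]
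Let $Y\subseteq2^\N$ be the set of sequences with infinitely many $1$'s,
with the fair coin measure $\nu$. For $y\in Y$, let $\lambda(y)$ be the
position of the first $1$, and let $p(y)$ be obtained by changing that $1$
to $0$. Then $\lambda(p(y))>\lambda(y)$, and $y$ has exactly one
$p$-preimage with $\lambda=j$ for each $j<\lambda(y)$, and no others. By
\cite[Lemmas~2.1 and~2.2]{PG26a}, the edges $\{y,p(y)\}$ form a forest
whose components are the classes of eventual equality, and this forest has
no $\nu$-measurable proper $2$-colouring on any invariant conull Borel set.

Define
\[
 M_0=1,\qquad M_1=3,\qquad M_{n+2}=M_{n+1}+M_n+1 .
\]
These numbers are odd and increasing, and induction gives
\begin{equation}\label{eq:dominate}
 M_{n+1}\ge2+\sum_{j<n}M_j .
\end{equation}
Replace each $y$ by an independent set of $M_{\lambda(y)}$ vertices, its
\emph{fibre}, and join the fibres of $y$ and $p(y)$ completely. When
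$\lambda(y)$ is odd, add one more vertex over $y$, adjacent exactly to the
fibre of $y$. This defines a locally finite Borel graph $G$.

The vertices in the fibre of $y$ have a common neighbourhood. Its size is a
sum of an odd number of odd terms, so it is odd. In an unfriendly
$2$-colouring, every vertex of the fibre must take the minority colour of
this neighbourhood. Hence all fibres are monochromatic. By
\eqref{eq:dominate}, the fibre of $p(y)$ makes up more than half of the
neighbourhood, so the fibres of $y$ and $p(y)$ have different colours. This
argument applies on any union of components.

Define a measure on the vertices by counting the points over $y$ and
integrating with respect to $\nu$. It is invariant, because the
connectedness relation is covered by countably many partial bijections
which act on $y$ by flipping finitely many coordinates. The numbers $M_n+1$
satisfy the Fibonacci recurrence, so $M_n=O(1.7^n)$. The total mass is
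therefore at most
\[
 1+\sum_{n}2^{-n-1}M_n<\infty,
\]
and we normalize it to be $1$.

A measurable $2$-colouring which is unfriendly almost everywhere is
unfriendly on an invariant conull Borel set. The colours of the fibres
would then give a measurable proper $2$-colouring of the forest on an
invariant conull Borel subset of $Y$, which is impossible.
\end{proof}

\section{Scope and distributed algorithms}\label{sec:scope}

\subsection{Distributed defective colouring}

Bernshteyn \cite[Theorem~2.10]{Be23} proved a transfer theorem with the
following special case. If a locally checkable problem on $n$-vertex
forests of maximum degree at most $\Delta$ has a deterministic
\textsf{LOCAL} algorithm using $o(\log n)$ rounds, then it has a Borel
solution on every Borel forest of maximum degree at most $\Delta$.
Theorem~\ref{thm:lovasz}(ii) therefore gives the next statement.

\begin{corollary}\label{cor:local}
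Fix integers $k\ge2$, $\Delta$ and $d$ with $0\le d\le2\Delta/k-5$. No
deterministic \textup{\textsf{LOCAL}} algorithm using $o(\log n)$ rounds
finds a $k$-colouring with all defects at most $d$ on every $n$-vertex
forest of maximum degree at most $\Delta$.
\end{corollary}

For three colours, Balliu et al.\ \cite{BBKOS24} proved such a lower bound
when $d\le(\Delta-3)/2$, by a computer-assisted round elimination argument.
In the other direction, $O(\Delta+\log^*n)$ rounds suffice when
$d\ge(2\Delta-4)/3$ \cite{BHL19}. Closing this gap is
\cite[Open Problem~1]{BBKOS24}. Corollary~\ref{cor:local} closes it for all
but at most four values of $d$ for each $\Delta$.

The proof of Theorem~\ref{thm:weighted} does not give a fast algorithm. It
bounds the number of actions of each vertex, but not the stage at which the
last one occurs.

\subsection{Remaining questions}

The constant in Theorem~\ref{thm:main} is exact, but
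Theorem~\ref{thm:lovasz} does not decide the range $m\le\Delta<m+2k$. This
range comes from the two slots given up in each block. They cannot both be
saved: colouring a Borel maximal independent set with one colour and its
complement with another gives every vertex of $T_\Delta$ a neighbour of the
opposite colour.

We do not know whether the constant $1/(k-1)$ in
Theorem~\ref{thm:unbounded}(ii) is optimal. We also leave open whether three
colours give a measurable unfriendly colouring for an arbitrary Borel
probability measure. In bounded degree, Corollary~\ref{cor:four} shows that
four always do.

\begin{thebibliography}{CJMST23}

\bibitem[BBKOS24]{BBKOS24}
A.~Balliu, S.~Brandt, F.~Kuhn, D.~Olivetti, and J.~Saarhelo,
\emph{Towards fully automatic distributed lower bounds}, arXiv:2410.20224.

\bibitem[BHL19]{BHL19}
A.~Balliu, J.~Hirvonen, C.~Lenzen, D.~Olivetti, and J.~Suomela,
\emph{Locality of not-so-weak coloring}, Proceedings of SIROCCO 2019,
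37--51.

\bibitem[BE09]{BE09}
L.~Barenboim and M.~Elkin,
\emph{Distributed $(\Delta+1)$-coloring in linear (in $\Delta$) time},
Proceedings of STOC 2009, 111--120.

\bibitem[Be23]{Be23}
A.~Bernshteyn,
\emph{Distributed algorithms, the Lov\'asz Local Lemma, and descriptive
combinatorics}, Invent. Math. \textbf{233} (2023), 495--542.

\bibitem[BHSW26]{BHSW26}
A.~Bernshteyn, E.~Hou, F.~Shinko, and F.~Weilacher,
\emph{Randomized Borel $(2d+1)$-coloring of digraphs}, arXiv:2609.21286.

\bibitem[Bl56]{Bl56}
D.~Blackwell,
\emph{An analog of the minimax theorem for vector payoffs},
Pacific J. Math. \textbf{6} (1956), 1--8.

\bibitem[BW23]{BW23}
M.~Bowen and F.~Weilacher,
\emph{Definable K\H{o}nig theorems},
Proc. Amer. Math. Soc. \textbf{151} (2023), 4991--4996.

\bibitem[Ch26]{Ch26}
J.~Chen,
\emph{Borel $(2n+1)$-coloring for bounded degree function graphs},
arXiv:2611.19846.

\bibitem[CJMST23]{CJMST23}
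C.~T.~Conley, S.~C.~Jackson, A.~S.~Marks, B.~M.~Seward, and
R.~D.~Tucker-Drob,
\emph{Borel asymptotic dimension and hyperfinite equivalence relations},
Duke Math. J. \textbf{172} (2023), 3175--3226.

\bibitem[CM16]{CM16}
C.~T.~Conley and B.~D.~Miller,
\emph{A bound on measurable chromatic numbers of locally finite Borel
graphs}, Math. Res. Lett. \textbf{23} (2016), 1633--1644.

\bibitem[CT21]{CT21}
C.~T.~Conley and O.~Tamuz,
\emph{Unfriendly colorings of graphs with finite average degree},
Proc. Lond. Math. Soc. (2021).

\bibitem[FK26]{FK26}
M.~Fuchs and F.~Kuhn,
\emph{Greedy-like defective coloring: distributed algorithms and
applications}, arXiv:2608.02386.

\bibitem[GV25]{GV25}
J.~Greb\'ik and Z.~Vidny\'anszky,
\emph{From descriptive to distributed}, preprint, 2025.

\bibitem[Ke95]{Ke95}
A.~S.~Kechris,
\emph{Classical descriptive set theory}, Graduate Texts in Mathematics,
vol.~156, Springer, 1995.

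\bibitem[KST99]{KST99}
A.~S.~Kechris, S.~Solecki, and S.~Todor\v{c}evi\'c,
\emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Lo66]{Lo66}
L.~Lov\'asz,
\emph{On decomposition of graphs},
Studia Sci. Math. Hungar. \textbf{1} (1966), 237--238.

\bibitem[Ma16]{Ma16}
A.~S.~Marks,
\emph{A determinacy approach to Borel combinatorics},
J. Amer. Math. Soc. \textbf{29} (2016), 579--600.

\bibitem[PG26a]{PG26a}
J.~de~J.~Pelayo-G\'omez,
\emph{Unfriendly partitions of locally finite Borel graphs},
arXiv:2609.11919.

\bibitem[PG26b]{PG26b}
J.~de~J.~Pelayo-G\'omez,
\emph{The measure half of the $2n+1$ problem}, arXiv:2609.19038.

\bibitem[SM90]{SM90}
S.~Shelah and E.~C.~Milner,
\emph{Graphs with no unfriendly partitions}, in: A tribute to Paul
Erd\H{o}s, Cambridge University Press, 1990, 373--384.

\end{thebibliography}

\end{document}
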